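\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\E}{\mathcal E}
\newcommand{\BL}{\mathrm{BL}^*}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\sv}{\mathsf v}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sY}{\mathsf Y}
\newcommand{\tY}{\widetilde Y}

\begin{document}
\title[The sharp threshold in the supercritical mean-field limit]{The sharp threshold in the supercritical mean-field limit for magnetized Coulomb particles}
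\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ repulsive Coulomb particles on the two-dimensional torus, with coupling constant $1/(N\eps)$, in an external magnetic field depending on space and time. Ben-Porat, Chen and Yuan derived the incompressible Euler equations with Lorentz force from this system when $N\eps/\log N\to\infty$ and the vorticity is Lipschitz. We prove this limit when $N\eps\to\infty$, for bounded vorticity and H\"older continuous magnetic fields, on every finite time interval. We then show that the condition on $N\eps$ is sharp. When $N\eps$ stays bounded, particles released from a nearly triangular lattice follow, while the strain is small, the equations of incompressible nonlinear elastodynamics. The stored energy is the renormalized Coulomb energy of the strained lattice. For such data, with any smooth magnetic field and any smooth non-constant initial velocity, the Euler limit holds if and only if $N\eps\to\infty$. To our knowledge, the results on bounded vorticity and on the threshold are new even without a magnetic field.
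\end{abstract}

\maketitle

\section{Introduction}

This paper determines the range of parameters in which a planar system of charges in a magnetic field behaves as an ideal incompressible fluid, and describes the motion of a crystal of such charges outside that range. Our starting point is the work of Ben-Porat, Chen and Yuan \cite{BCY}, whose two limit theorems we strengthen.

\subsection{The magnetized particle system}
Let $\T^2=\R^2/\Z^2$, let $V$ be the zero-mean solution of $-\Delta V=\delta_0-1$ on $\T^2$, and write $\xi^\perp=(-\xi_2,\xi_1)$. Given a scalar magnetic field $B(t,x)$ and a permittivity $\eps>0$, the particles obey
\begin{equation}\tag{NB$\eps$}\label{NB}
\dot x_i=\xi_i,\qquad
\dot\xi_i=-B(t,x_i)\xi_i^\perp-\frac1{N\eps}\sum_{j\ne i}\nabla V(x_i-x_j),\qquad 1\le i\le N .
\end{equation}
Their density and current are $\rho_N=\frac1N\sum_i\delta_{x_i}$ and $J_N=\frac1N\sum_i\xi_i\delta_{x_i}$. The corresponding kinetic model is the magnetized Vlasov--Poisson system
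\begin{equation}\tag{VPB$\eps$}\label{VPB}
\partial_tf_\eps+\xi\cdot\nabla_xf_\eps-(\nabla\Phi_\eps+B\xi^\perp)\cdot\nabla_\xi f_\eps=0,\qquad
-\eps\Delta\Phi_\eps=\rho_\eps-1,
\end{equation}
with density $\rho_\eps=\int f_\eps\dd\xi$ and current $J_\eps=\int\xi f_\eps\dd\xi$.

\subsection{The supercritical and critical mean-field limits}
If $\eps\to0$ slowly enough as $N\to\infty$, the current of well-prepared solutions converges to a solution of
\begin{equation}\tag{EB}\label{EB}
\partial_tv+v\cdot\nabla v+Bv^\perp+\nabla p=0,\qquad \dv v=0,\qquad v(0)=\vin .
\end{equation}
The relevant parameter is $\lambda=1/(N\eps)$. It is the size of the energy per particle stored in the microscopic arrangement of the charges. When $\lambda$ does not tend to zero, this energy competes with the kinetic energy, and a crystal of charges resists shear.

To describe this regime, let $V_\Gamma$ denote the zero-mean Green function of $\R^2/\Gamma$ for a lattice $\Gamma$. For a lattice $\Lambda$ of covolume one and an invertible matrix $F$, the renormalized energy per particle of $F\Lambda$ is
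\[
W_\Lambda(F)=\frac12\lim_{x\to0}\Big(V_{F\Lambda}(x)+\frac1{2\pi}\log|x|\Big).
\]
We shall derive from \eqref{NB} the system of incompressible elastodynamics
\begin{equation}\tag{EL$\lambda$}\label{EL}
\begin{cases}
\partial_t^2Y+B(t,Y)\,\partial_tY^\perp+(\nabla p)(t,Y)=\lambda\dv_a DW_\Lambda(\nabla_aY),\\
\det\nabla_aY=1,\qquad Y(0,a)=a,\qquad\partial_tY(0,a)=\vin(a),
\end{cases}
\end{equation}
where $Y(t,a)-a$ is $\Z^2$-periodic in $a$. We write $v^\lambda=\partial_tY\circ Y^{-1}$ for its velocity field. For $\lambda=0$, this system is the Lagrangian form of \eqref{EB}.

\subsection{Previous literature}
Brenier \cite{Br} introduced the modulated energy for the quasi-neutral limit of the Vlasov--Poisson system. Plasma oscillations in this limit were analyzed by Grenier \cite{Gr} and Masmoudi \cite{Ma}. Building on Serfaty and Duerinckx \cite{Se}, Han-Kwan and Iacobelli \cite{HKI} derived the Euler equations directly from Newton's law with $B=0$. Rosenzweig \cite{R23} enlarged the range to $N\eps/\log N\to\infty$ in two dimensions, for $C^{1,s}$ velocities. The paper \cite{BCY} reaches the same range for $B\in W^{1,\infty}_tW^{2,\infty}_x$ and Lipschitz vorticity.

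The best known scaling is due to Rosenzweig and Serfaty \cite{RS}; see also the survey \cite{R26}. They treat confined particles without a magnetic field and regular limiting solutions, and in the planar Coulomb case their condition reads $N\eps\to\infty$. They show that the modulated energy need not vanish when this condition fails, but in that example the empirical measure still converges to the fluid solution. They exhibit an actual failure of the limit in dimension one.

Two questions were raised in \cite{R23}. The first is whether weak solutions of the Euler equations can be reached. At the kinetic level, Ben-Porat, Iacobelli and Rege \cite{BIR} obtained Yudovich solutions for a short time, under polynomial-in-$\eps$ bounds on the data. We know of no result for particles in this scaling. The second question asks for the effective dynamics at and below the threshold. Theorem \ref{thm:euler} answers the first question in two dimensions, and Theorem \ref{thm:elastic} answers the second for planar crystalline data.

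Elastodynamics has been derived from Newton's law for lattices with decaying interactions by E and Ming \cite{EM}, Ortner and Theil \cite{OT}, and Braun \cite{Bra}. These works do not cover the logarithmic kernel or a constraint arising in the limit. The linear stability and the shear modulus of the triangular lattice with logarithmic interaction go back to Tkachenko \cite{T66,T69}. Lebl\'e \cite{Le} proved the universal local optimality of this lattice. Its global minimality and rigidity have recently been announced in \cite{OAI,MS}. We use none of these results, since the stability inequality that we need has a short proof, given in Appendix \ref{app}.

\subsection{New difficulties and strategy}\mbox{}

\smallskip\noindent\textbf{Above the threshold:}
A velocity with bounded vorticity need not be Lipschitz, and any error made in the commutator estimate is multiplied by $1/\eps$. We therefore modulate the energy by a mollification of $v$ at a scale $\delta$, and keep the mollification error in the fluid equation, where it carries no factor $1/\eps$. Gr\"onwall's lemma then loses only a factor $\delta^{-Ct}$, and $\delta$ is chosen anew on successive time intervals of fixed length. A related mollification was used for point vortices in \cite{R22}. The Lorentz terms cancel by skew-symmetry, as observed in \cite{BCY}.

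\smallskip\noindent\textbf{At and below the threshold:}
Here the modulated energy does not tend to zero. We split $V$, in the manner of Ewald \cite{Ew}, into a short-range potential for which the triangular lattice is stable and a positive definite kernel that sees only wavelengths longer than the lattice spacing. The first part is handled by a Lagrangian relative energy in the sense of Dafermos \cite{Da}, and produces the elastic stress. The second is handled by an Eulerian modulated energy, and produces the pressure. Two estimates join them: the discrete strain controls the density fluctuations near the cut-off frequency (Lemma \ref{lem:density}), and hence the commutator (Lemma \ref{lem:lowcomm}). To control the strain pointwise, the total relative energy must be $o(1/N)$. The plasma oscillations excited by the initial data carry an energy of order $1/N$, so we include them in the approximate solution.

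\subsection{Main results}
For a vector field $u$, set
\begin{equation}\label{defE}
\begin{aligned}
\mathcal V_N&=\frac1{N^2}\sum_{i\ne j}V(x_i-x_j)+\frac{\log N}{4\pi N}+\frac{C_0}N,\\
\E_{\eps,N}[u]&=\frac1{2N}\sum_i|\xi_i-u(t,x_i)|^2+\frac{\mathcal V_N}{2\eps}.
\end{aligned}
\end{equation}
The universal constant $C_0$ is fixed in Lemma \ref{lem:comm} and ensures $\mathcal V_N\ge1/N$. We write $\|\cdot\|_{\BL}$ for the norm dual to $W^{1,\infty}(\T^2)$.

\begin{thm}\label{thm:euler}
Let $T>0$, $0<\gamma<1$, $0<\eps\le1$ and $N\ge2$. Suppose that
\begin{itemize}
\item[(i)] $B\in L^\infty(0,T;C^{0,\gamma}(\T^2))$ and $\partial_tB\in L^\infty((0,T)\times\T^2)$;
\item[(ii)] $\vin$ is divergence free, $\vin$ and $\operatorname{curl}\vin$ are bounded, and $v$ is the solution of \eqref{EB} given by Proposition \ref{prop:yud};
\item[(iii)] $(x_i,\xi_i)$ is a collision-free $C^1$ solution of \eqref{NB} with $\E_{\eps,N}[v](0)\le1$.
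\end{itemize}
Then there are $C,\theta>0$, depending only on $T$, $\gamma$ and the norms in {\rm(i)} and {\rm(ii)}, such that
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\E_{\eps,N}[v](t)\le C\big(\E_{\eps,N}[v](0)+\eps\big)^\theta .
\end{equation}
In particular, if $\eps\to0$ and $\E_{\eps,N}[v](0)\to0$, then $\rho_N\to1$ and $J_N\to v$ in $\BL$, uniformly on $[0,T]$.
\end{thm}

We add three comments.
\begin{itemize}
\item[(a)] Data with $\E_{\eps,N}[v](0)\to0$ exist exactly when $N\eps\to\infty$. Necessity follows from $\mathcal V_N\ge1/N$. For sufficiency, divide $\T^2$ into $N$ sets $Q_i$ of area $1/N$ and diameter $O(N^{-1/2})$, and choose $x_i$ independently and uniformly in $Q_i$. The mean of $N^{-2}\sum_{i\ne j}V(x_i-x_j)$ is $-\sum_i\iint_{Q_i\times Q_i}V\le-\frac{\log N}{4\pi N}+\frac CN$. So some choice has $\mathcal V_N\le C/N$, and we take $\xi_i=\vin(x_i)$.
\item[(b)] Theorem \ref{thm:euler} contains \cite[Theorem 1.2]{BCY}. Under the hypotheses made there, the energy used there differs from \eqref{defE} by $-\int p\dd\rho_N+O(\eps+\frac{\log N}{N\eps})$. By Lemma \ref{lem:comm}(ii), the two energies tend to zero together.
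\item[(c)] Solutions as in (iii) exist globally for any collision-free data, by Peano's theorem and conservation of energy. We do not need them to be unique.
\end{itemize}

The same argument extends \cite[Theorem 1.1]{BCY}, and removes the restrictions of \cite{BIR} on the time and on the dependence of the data on $\eps$.

\begin{thm}\label{thm:kinetic}
Suppose that {\rm(i)} and {\rm(ii)} above hold and $0<\eps\le1$. Let $f_\eps$ be a Lipschitz probability density solving \eqref{VPB}, with enough decay in $\xi$ for the balance laws of mass, momentum and energy to hold. Set
\[
\E_\eps[u]=\frac12\iint|\xi-u|^2f_\eps\dd x\dd\xi+\frac\eps2\int|\nabla\Phi_\eps|^2\dd x .
\]
If $\E_\eps[v](0)\le1$, then the conclusions of Theorem \ref{thm:euler} hold for $\E_\eps$, $\rho_\eps$ and $J_\eps$.
\end{thm}

We turn to bounded $N\eps$. Let $\triangle$ be the triangular lattice of covolume one, generated by $\ell(1,0)$ and $\ell(\frac12,\frac{\sqrt3}2)$, where $\ell^2=2/\sqrt3$. Throughout, $h=N^{-1/2}$, and $\eta\in(0,\frac1{20}]$ is a small universal constant fixed in the proofs. We call a lattice $\Lambda$ \emph{admissible for $N$} if
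\[
\Lambda=A\triangle,\qquad\det A=1,\qquad|A-I|\le\eta,\qquad\Z^2\subset h\Lambda .
\]
Then $\mathcal L=h\Lambda/\Z^2$ is a set of $N$ points of $\T^2$, which we use as particle labels. For example, if $N=2mn$ with $m/n$ close to $\sqrt3$, one can take for $h\Lambda$ the lattice generated by $(\frac1m,0)$ and $(\frac1{2m},\frac1{2n})$; here $A\to I$ as $m/n\to\sqrt3$. The \emph{crystalline data} are
\begin{equation}\label{data}
x_a(0)=a,\qquad\xi_a(0)=\vin(a),\qquad a\in\mathcal L .
\end{equation}
They do not depend on $\eps$.

\begin{thm}\label{thm:elastic}
Suppose that
\begin{itemize}
\item[(i)] $B\in C^\infty([0,\infty)\times\T^2)$, and $\vin\in C^\infty(\T^2)$ is divergence free;
\item[(ii)] $\Lambda$ is admissible for $N$, and $(x_a,\xi_a)$ solves \eqref{NB} with the data \eqref{data};
\item[(iii)] $\alpha:=\sqrt{N\eps}$ satisfies $0<\alpha\le\alpha_0$.
\end{itemize}
Then there are $s_*,C,N_0>0$, depending only on $B$, $\vin$ and $\alpha_0$, with the following properties. System \eqref{EL} with $\lambda=1/(N\eps)$ has a smooth solution on $[0,\alpha s_*]$. For $N\ge N_0$ and all $t$ in this interval,
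\begin{equation}\label{elasticrate}
\frac1N\sum_a|x_a(t)-Y(t,a)|^2\le\frac{C\eps}N,\qquad
\frac1N\sum_a|\xi_a(t)-v^\lambda(t,x_a(t))|^2\le\frac CN .
\end{equation}
Consequently, $\|\rho_N(t)-1\|_{\BL}+\|J_N(t)-v^\lambda(t)\|_{\BL}\le CN^{-1/2}$.
\end{thm}

\begin{cor}\label{cor:sharp}
Suppose that {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:elastic} hold along a sequence with $N\to\infty$ and $\eps\to0$, and that $\vin$ is not constant. Let $v$ solve \eqref{EB}. Then, for every $T>0$,
\[
\sup_{t\in[0,T]}\|J_N(t)-v(t)\|_{\BL}\longrightarrow0\qquad\text{if and only if}\qquad N\eps\longrightarrow\infty .
\]
If moreover $A\to I$, the following limits hold in $\BL$, uniformly for $t$, respectively $s$, in an interval $[0,c]$ with $c>0$:
\begin{itemize}
\item[(a)] if $N\eps\to1/\lambda\in(0,\infty)$, then $J_N(t)\to v^\lambda(t)$, the velocity in \eqref{EL} for $\Lambda=\triangle$;
\item[(b)] if $N\eps\to0$, then $J_N(s\sqrt{N\eps})\to\cos\big(s\sqrt{-\Delta/(16\pi)}\big)\vin$.
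\end{itemize}
\end{cor}

Theorem \ref{thm:elastic} concerns crystalline data and times for which the strain is small. We make no claim about disordered data at the threshold.

Section \ref{sec:formal} splits the interaction and computes the elastic force. Section \ref{sec:wp} solves the two limit systems. Theorems \ref{thm:euler} and \ref{thm:kinetic} are proved in Section \ref{sec:super}, and Theorem \ref{thm:elastic} and Corollary \ref{cor:sharp} in Section \ref{sec:crit}. The stability of the triangular lattice is proved in Appendix \ref{app}.

\section{Formal Derivation}\label{sec:formal}

This section explains how \eqref{EL} arises, and proves two lemmas needed later. We use the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $\hat f(k)=\int fe^{-2\pi ik\cdot x}\dd x$. Matrices carry the Euclidean norm, $\Gamma^*$ is the dual of a lattice $\Gamma$, and $K_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$. The lattice $\triangle^*$ is $\triangle$ rotated by $\pi/2$.

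Put $b=3\sqrt3/4$ and $\beta=\pi^2/b$. Fix a smooth radial function $0\le\chi_0\le1$, equal to $1$ for $|k|\le\frac1{32}$ and to $0$ for $|k|\ge\frac1{16}$. Define a radial function $U$ on $\R^2$ by
\[
\chi(k)=\chi_0(k)e^{-\beta|k|^2},\qquad\widehat U(k)=\frac{1-\chi(k)}{4\pi^2|k|^2}.
\]
Then $U=U_0+U_1$, where
\begin{equation}\label{U01}
U_0=\int_0^{1/(4b)}K_s\dd s,\qquad\nabla U_0(x)=-\frac{x\,e^{-b|x|^2}}{2\pi|x|^2},\qquad
\widehat U_1(k)=\frac{(1-\chi_0(k))e^{-\beta|k|^2}}{4\pi^2|k|^2}.
\end{equation}
Since $U_1$ is a Schwartz function, $U+\frac1{2\pi}\log|x|$ is smooth, and $U$ and all its derivatives decay rapidly. Comparing Fourier coefficients gives
\begin{equation}\label{split}
V(x)=\sum_{m\in\Z^2}U\Big(\frac{x+m}h\Big)+L(x)-h^2\widehat U(0),\qquad
L(x)=\sum_{k\in\Z^2\setminus0}\frac{\chi(hk)}{4\pi^2|k|^2}e^{2\pi ik\cdot x}.
\end{equation}

\begin{lem}\label{lem:W}
Let $\Lambda=A\triangle$ with $\det A=1$ and $|A-I|\le\eta$. Set $\mu=1/(16\pi)$. If $\eta$ is small, the following hold for $|F-I|\le2\eta$.
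\begin{itemize}
\item[(i)] $W^U_\Lambda(F):=\frac12\sum_{r\in\Lambda\setminus0}U(Fr)$ differs from $W_\Lambda(F)$ by a smooth function of $\det F$.
\item[(ii)] There is a function $\widetilde W_\Lambda$, also differing from $W_\Lambda$ by a smooth function of $\det F$, whose Hessian $\mathbb A=D^2\widetilde W_\Lambda$ satisfies $\mathbb A(F)[H,H]\ge\frac\mu2|H|^2$. Its derivatives are bounded uniformly in $\Lambda$, and $\mathbb A(I)=\mu\,\mathrm{Id}$ when $\Lambda=\triangle$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{1.} The function $\chi$ vanishes on $(F\Lambda)^*\setminus0$. Hence $V_{F\Lambda}(x)=\sum_{r\in\Lambda}U(x+Fr)-\widehat U(0)/\det F$, as both sides have the same Fourier coefficients. Letting $x\to0$ proves (i).

\smallskip\textbf{2.} Take $\Lambda=\triangle$, and write $\hat r=r/|r|$. With primes denoting radial derivatives,
\[
D^2W^U_\triangle(I)[H,H]=\frac12\sum_{r\ne0}\Big(|r|U'\,|H\hat r|^2+(|r|^2U''-|r|U')(\hat r\cdot H\hat r)^2\Big).
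\]
Over an orbit of the rotation by $\pi/3$, a polynomial of degree at most four in $\hat r$ has the same average as over the circle. The averages of $|H\hat r|^2$ and $(\hat r\cdot H\hat r)^2$ are thus $\frac12|H|^2$ and $\frac18(|H|^2+2(\operatorname{tr}H)^2-2\det H)$. For some constants $c_1,c_2$, we obtain
\[
D^2W^U_\triangle(I)[H,H]=\frac{|H|^2}{16}\sum_{r\ne0}\phi(r)+c_1(\operatorname{tr}H)^2+c_2\det H,\qquad
\phi=|x|^2\Delta U+2x\cdot\nabla U .
\]
The function $\phi$ is Schwartz, with $\phi(0)=-1/\pi$. Its transform $\hat\phi=-\frac1{4\pi^2}\Delta\chi-2(2+k\cdot\nabla)\widehat U$ vanishes at $0$ and outside the support of $\chi$. By Poisson summation, $\sum_{r\ne0}\phi(r)=1/\pi$. Therefore
\[
\widetilde W_\triangle(F)=W^U_\triangle(F)-\tfrac{c_1}2(\det F-1)^2-\tfrac{c_2}2\det F
\]
has Hessian $\mu\,\mathrm{Id}$ at $I$. Setting $\widetilde W_\Lambda(F)=\widetilde W_\triangle(FA)$ gives (ii) by continuity.
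\end{proof}

Since $\dv\operatorname{cof}\nabla Y=0$, the energies $W_\Lambda$, $W^U_\Lambda$ and $\widetilde W_\Lambda$ give the same right-hand side in \eqref{EL}.

Now let $\Lambda$ be admissible. We lift a configuration $\bx=(x_a)_{a\in\mathcal L}$ to $\R^2$ so that $x_{a+m}=x_a+m$ for $m\in\Z^2$. Write $\langle\cdot\rangle$ for the average over $a\in\mathcal L$, and set
\[
D_rx_a=\frac{x_{a+hr}-x_a}h,\qquad S(\bx)=\frac12\sum_{r\in\Lambda\setminus0}\langle U(D_r\bx)\rangle,\qquad
S'(\bx)_a=-\frac1h\sum_{r\in\Lambda\setminus0}\nabla U(D_rx_a).
\]
Then $S'$ is the gradient of $S$: for every periodic sequence $\bw$,
\begin{equation}\label{sbp}
\langle S'(\bx)\cdot\bw\rangle=\frac12\sum_{r\ne0}\langle\nabla U(D_r\bx)\cdot D_r\bw\rangle .
\end{equation}
The forces exerted by a particle on its own periodic images cancel by oddness, and $\nabla L(0)=0$. So, by \eqref{split}, system \eqref{NB} reads
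\begin{equation}\label{NBsplit}
\ddot x_a+B(t,x_a)\dot x_a^\perp+\lambda S'(\bx)_a+\eps^{-1}(\nabla L*\rho_N)(x_a)=0 .
\end{equation}

\begin{lem}\label{lem:consist}
Suppose that $\tY-\mathrm{id}$ is periodic, $|\nabla\tY-I|\le\eta$ and $\|\tY-\mathrm{id}\|_{C^4}\le M$. Put $y_a=\tY(a)$. Then
\[
\big|S'(\by)_a+\dv DW^U_\Lambda(\nabla\tY)(a)\big|\le C_Mh^2\|\tY-\mathrm{id}\|_{C^4}.
\]
\end{lem}

\begin{proof}
Let $\phi_r(\sigma)=\nabla U\big(\int_0^1\nabla\tY(a+\tau\sigma r)r\dd\tau\big)$. As $\nabla U$ is odd, pairing $r$ with $-r$ gives
\[
-S'(\by)_a=\sum_{r\ne0}\frac{\phi_r(h)-\phi_r(-h)}{2h},\qquad
\sum_{r\ne0}\phi_r'(0)=\frac12\sum_{r\ne0}\nabla^2U(\nabla\tY r)\,\nabla^2\tY[r,r].
\]
The last sum equals $\dv DW^U_\Lambda(\nabla\tY)(a)$. The argument of $\nabla U$ in $\phi_r$ lies within $\eta|r|$ of $r$, and each term of $\phi_r'''$ contains a derivative of $\tY$ of order two, three or four. Hence $|\phi_r'''|\le C_M|r|^{-3}\|\tY-\mathrm{id}\|_{C^4}$, and Taylor's formula finishes the proof.
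\end{proof}

If $x_a\approx Y(t,a)$, the third term of \eqref{NBsplit} therefore becomes the elastic force. The fourth term is a gradient, and it can stay bounded as $\eps\to0$ only if the density tends to $1$. Formally, it becomes the pressure that enforces $\det\nabla Y=1$, and we arrive at \eqref{EL}.

\section{Well-Posedness of \eqref{EB} and \eqref{EL}}\label{sec:wp}

Both results of this section follow from classical methods. We check that these apply, and keep track of the parameters. Let $\mathbb P$ be the Leray projection on $\T^2$. Pressures are normalized to have zero mean.

\begin{prop}\label{prop:yud}
Under assumptions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:euler} on $B$ and $\vin$, system \eqref{EB} has a unique weak solution on $[0,T]$ with $v$ and $\omega=\operatorname{curl}v$ bounded. It is smooth if $B$ and $\vin$ are smooth. Moreover,
\begin{equation}\label{loglip}
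|v(t,x)-v(t,y)|\le C|x-y|\log\frac1{|x-y|}\quad\text{for }|x-y|\le\tfrac12,\qquad
\|p\|_{W^{1,\infty}_tL^2_x}\le C .
\end{equation}
\end{prop}

\begin{proof}
For smooth data, the Lorentz force is a term of order zero, and the usual $H^m$ theory applies \cite[Chapter 3]{MB}. The norm $\|v(t)\|_2$ is conserved. As noted in \cite{BCY}, $(\partial_t+v\cdot\nabla)(\omega+B)=\partial_tB$, so
\[
\|\omega(t)\|_\infty\le\|\omega(0)\|_\infty+2\|B\|_\infty+t\|\partial_tB\|_\infty .
\]
The solution is then global by the Beale--Kato--Majda argument. These bounds give $\|v\|_\infty\le C$, $\|\nabla v\|_r\le Cr$ for $2\le r<\infty$, and the first inequality in \eqref{loglip}. They also bound $\partial_tv=-\mathbb P(v\cdot\nabla v+Bv^\perp)$ in $L^\infty_tL^2_x$. The bound on $p$ follows from
\[
p=(-\Delta)^{-1}\big(\dv\dv(v\otimes v)+\dv(Bv^\perp)\big).
\]
For general data, we mollify $B$ and $\vin$ and pass to the limit by the Arzel\`a--Ascoli theorem. The Lorentz force drops out of the $L^2$ identity for the difference of two solutions, so Yudovich's uniqueness proof \cite{Yu} applies unchanged.
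\end{proof}

For \eqref{EL} with $\lambda=\alpha^{-2}$, we use the time $s=t/\alpha$ and set
\begin{equation}\label{rescale}
\sY(s)=Y(\alpha s),\quad\sv(s)=\alpha v^\lambda(\alpha s),\quad\mathsf p(s)=\alpha^2p(\alpha s),\quad\sB(s)=\alpha B(\alpha s).
\end{equation}
These solve \eqref{EL} with $\lambda=1$, magnetic field $\sB$ and initial velocity $\alpha\vin$. For earlier work on the case $B=0$, see \cite{Sc}.

\begin{prop}\label{prop:EL}
Let $B$ and $\vin$ be as in Theorem \ref{thm:elastic}, let $\Lambda$ be as in Lemma \ref{lem:W}, and let $0<\alpha\le\alpha_0$. There are $s_*>0$ and constants $C_m$, independent of $\alpha$ and $\Lambda$, such that the rescaled system has a unique smooth solution on $[0,s_*]$, and
\begin{equation}\label{ELbounds}
|\nabla\sY-I|\le\frac\eta2,\qquad\|(\sY-\mathrm{id},\sv,\mathsf p)\|_{C^m([0,s_*]\times\T^2)}\le C_m\alpha\quad\text{for all }m.
\end{equation}
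\end{prop}

\begin{proof}
In terms of $\sv$ and $F=\nabla\sY\circ\sY^{-1}$, the system is
\begin{equation}\label{ELeuler}
\partial_s\sv=\mathbb P\big(\mathcal Q(F)-\sv\cdot\nabla\sv-\sB\sv^\perp\big),\qquad
\partial_sF+\sv\cdot\nabla F=(\nabla\sv)F,
\end{equation}
with data $(\alpha\vin,I)$. Here $\mathcal Q(F)_i=\mathbb A_{ik,jl}(F)F_{nk}\partial_nF_{jl}$, summed over repeated indices. Conversely, let $(\sv,F)$ solve \eqref{ELeuler} and let $\sY$ be the flow of $\sv$. Then $F\circ\sY$ and $\nabla\sY$ solve the same linear ODE, so they agree, and $\sY$ solves the rescaled system.

While $|F-I|\le\eta$, Lemma \ref{lem:W} shows that
\[
\mathcal N_m=\sum_{|\sigma|\le m}\int\Big(|\partial^\sigma\sv|^2+\mathbb A(F)\big[\partial^\sigma(F-I),\partial^\sigma(F-I)\big]\Big)\dd x
\]
is equivalent to $\|(\sv,F-I)\|_{H^m}^2$. In $\dot{\mathcal N}_m$, the projection disappears because $\dv\partial^\sigma\sv=0$. Apart from transport terms, the terms with $m+1$ derivatives add up to
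\[
2\sum_{|\sigma|=m}\int\mathbb A_{ik,jl}(F)F_{nk}\,\partial_n\big(\partial^\sigma\sv_i\,\partial^\sigma F_{jl}\big)\dd x,
\]
which we integrate by parts. Moser's inequalities then give
\[
\dot{\mathcal N}_m\le C_m\big(\|(\sv,F)\|_{W^{1,\infty}}\big)\mathcal N_m,\qquad\mathcal N_m(0)\le C_m\alpha^2 .
\]
Thus \eqref{ELeuler} is a symmetrizable hyperbolic system, up to a projection that commutes with the symmetrizer $\operatorname{diag}(I,\mathbb A)$ and with mollifiers. The Friedrichs scheme \cite[Chapters 16 and 17]{Ta} produces a solution, and the same estimate in $L^2$ for differences gives uniqueness. The case $m=3$ determines $s_*$, and then $\mathcal N_m\le C_m\alpha^2$ on $[0,s_*]$ for every $m$. The equations give the bounds on time derivatives, on $\mathsf p$ and on $\sY$. Finally, we decrease $s_*$ so that $|F-I|\le\eta/2$.
\end{proof}

\section{The Supercritical Mean-Field and Quasi-Neutral Limits}\label{sec:super}

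Estimates of the following kind are known; see \cite{Se,R23,RS}. We need the periodic version with the exact logarithmic correction, so we include a proof. It truncates an integral representation of the kernel, in the spirit of \cite{HRS}.

\begin{lem}\label{lem:comm}
There are universal constants $C_0$ and $C$ such that, for all distinct points $x_1,\dots,x_N$:
\begin{itemize}
\item[(i)] $\mathcal V_N\ge1/N$;
\item[(ii)] $|\int\phi\dd(\rho_N-1)|\le C\|\nabla\phi\|_\infty\mathcal V_N^{1/2}$ for every Lipschitz function $\phi$;
\item[(iii)] for every Lipschitz divergence-free field $u$,
\[
\Big|\frac1{N^2}\sum_{i\ne j}(u(x_i)-u(x_j))\cdot\nabla V(x_i-x_j)\Big|\le C\|\nabla u\|_\infty\mathcal V_N .
\]
\end{itemize}
\end{lem}

\begin{proof}
\textbf{1.} Let $P_s$ be the periodization of $K_s$, and let $\tau=1/N$. Then
\begin{equation}\label{heatsplit}
V=P_\tau*V+\int_0^\tau P_s\dd s-\tau,\qquad
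(P_\tau*V)(0)=\int_\tau^\infty(P_s(0)-1)\dd s\le\frac{\log N}{4\pi}+C .
\end{equation}
Put $H=P_{\tau/2}*V*\rho_N$. Then $-\Delta H=P_{\tau/2}*\rho_N-1$ and $\|\nabla H\|_2^2=N^{-2}\sum_{i,j}(P_\tau*V)(x_i-x_j)$. Since $P_s\ge0$, a large enough $C_0$ gives
\begin{equation}\label{VH}
\mathcal V_N\ge\|\nabla H\|_2^2+\tau\ge\tau\|P_\tau*\rho_N\|_2^2 .
\end{equation}
The second inequality follows from Parseval's identity and $ye^{-y}\le1$ with $y=4\pi^2\tau|k|^2$. This proves (i). For (ii), write
\[
\int\phi\dd(\rho_N-1)=\int(\phi-P_{\tau/2}*\phi)\dd\rho_N+\int\nabla\phi\cdot\nabla H\dd x .
\]
The first term is at most $C\sqrt\tau\|\nabla\phi\|_\infty$ in absolute value, and \eqref{VH} applies.

\smallskip\textbf{2.} We insert \eqref{heatsplit} in (iii). Since $|x|\,|\nabla\int_0^\tau K_s\dd s|=\frac1{2\pi}e^{-|x|^2/4\tau}\le4\tau K_{2\tau}(x)$, the singular part contributes at most $4\tau\|\nabla u\|_\infty\|P_\tau*\rho_N\|_2^2$. The smooth part contributes $2\int\nabla H\cdot P_{\tau/2}*(u\rho_N)\dd x$. From $|x|K_{\tau/2}\le C\sqrt\tau K_\tau$ we get
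\[
\big|P_{\tau/2}*(u\rho_N)-u(1-\Delta H)\big|\le C\sqrt\tau\,\|\nabla u\|_\infty\,P_\tau*\rho_N .
\]
Also, $\int u\cdot\nabla H\,(1-\Delta H)\dd x=\int\nabla H\cdot(\nabla u)\nabla H\dd x$, because $\dv u=0$. By \eqref{VH}, each of these terms is bounded by $C\|\nabla u\|_\infty\mathcal V_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
We write $\E$ for $\E_{\eps,N}$. There are three steps.

\smallskip\textbf{1.} \emph{Mollification.} Let $\vartheta_\delta$ be a standard mollifier in $x$, with $0<\delta\le\frac14$. Put $u=\vartheta_\delta*v$ and $q=\vartheta_\delta*p$. By \eqref{loglip},
\begin{equation}\label{moll}
\begin{gathered}
\|\nabla u\|_\infty\le C\log\tfrac1\delta,\qquad\|u-v\|_\infty\le C\delta\log\tfrac1\delta,\\
\|\nabla q\|_\infty+\|\nabla(\partial_tq+u\cdot\nabla q)\|_\infty\le C\delta^{-3}.
\end{gathered}
\end{equation}
We have $\partial_tu+u\cdot\nabla u+Bu^\perp+\nabla q=\mathcal R$, where, as in \cite{CET},
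\begin{align*}
\mathcal R(x)={}&-\int\big(v(x-y)-u(x)\big)\,\big(v(x-y)-u(x)\big)\cdot\nabla\vartheta_\delta(y)\dd y\\
&+\int\big(B(x)-B(x-y)\big)v^\perp(x-y)\vartheta_\delta(y)\dd y .
\end{align*}
Hence $\|\mathcal R\|_\infty\le C\delta\log^2\frac1\delta+C\delta^\gamma\le C\delta^\gamma$.

\smallskip\textbf{2.} \emph{The modulated energy.} Let $w_i=\xi_i-u(t,x_i)$. For almost every $t$,
\[
\dot w_i=-Bw_i^\perp-(\nabla u)w_i+\nabla q-\mathcal R-\frac1{N\eps}\sum_{j\ne i}\nabla V(x_i-x_j),
\]
with all fields evaluated at $(t,x_i)$. Since $w_i\cdot w_i^\perp=0$,
\begin{equation}\label{dE}
\begin{aligned}
\frac{\rm d}{{\rm d}t}\E[u]={}&\frac1N\sum_iw_i\cdot\big(\nabla q-\mathcal R-(\nabla u)w_i\big)\\
&+\frac1{2\eps N^2}\sum_{i\ne j}(u(x_i)-u(x_j))\cdot\nabla V(x_i-x_j).
\end{aligned}
\end{equation}
Following \cite{Br}, we treat the pressure term as a time derivative. As $\int u\cdot\nabla q\dd x=0$,
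\[
\frac1N\sum_iw_i\cdot\nabla q(x_i)=\frac{\rm d}{{\rm d}t}\int q\dd(\rho_N-1)-\int(\partial_tq+u\cdot\nabla q)\dd(\rho_N-1).
\]
By Lemma \ref{lem:comm}(ii) and \eqref{moll}, both integrals on the right are bounded by $C\delta^{-3}(\eps\E[u])^{1/2}$. So, for a large constant $C'$, the quantity
\[
\mathcal G=\E[u]-\int q\dd(\rho_N-1)+C'\eps\delta^{-6}+\delta^\gamma
\]
is comparable to $\E[u]+\eps\delta^{-6}+\delta^\gamma$. By \eqref{moll}, it is also comparable to $\E[v]+\eps\delta^{-6}+\delta^\gamma$. Now \eqref{dE} and Lemma \ref{lem:comm}(iii) give $\dot{\mathcal G}\le C_1\log\frac1\delta\,\mathcal G$. Thus, for $0\le t_0\le t\le T$,
\begin{equation}\label{onestep}
\E[v](t)+\eps\le C\delta^{-C_1(t-t_0)}\big(\E[v](t_0)+\eps\delta^{-6}+\delta^\gamma\big).
\end{equation}

\smallskip\textbf{3.} \emph{Iteration.} Let $\mathcal D=\E[v]+\eps$. If $\mathcal D(t_0)\le4^{-7}$, we choose $\delta=\mathcal D(t_0)^{1/7}$ in \eqref{onestep} and find
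\[
\mathcal D(t)\le C\mathcal D(t_0)^{\gamma/14}\qquad\text{for }0\le t-t_0\le\frac\gamma{2C_1}.
\]
If $\mathcal D(0)$ is below a suitable constant, this can be repeated $n=\lceil2C_1T/\gamma\rceil$ times. We obtain \eqref{rate} with $\theta=(\gamma/14)^n$. Otherwise, \eqref{rate} follows from \eqref{onestep} with $\delta=\frac14$ and $t_0=0$.

Lemma \ref{lem:comm}(ii) gives $\|\rho_N-1\|_{\BL}\le C(\eps\E[v])^{1/2}$. Finally,
\begin{equation}\label{current}
\Big|\int\phi\cdot\dd(J_N-v)\Big|\le\|\phi\|_\infty\Big(\frac1N\sum_i|\xi_i-v(x_i)|^2\Big)^{1/2}+\Big|\int\phi\cdot v\dd(\rho_N-1)\Big| .
\end{equation}
For $\|\phi\|_{W^{1,\infty}}\le1$, the functions $\phi\cdot v(t)$ are uniformly bounded and equicontinuous. So the right-hand side tends to zero uniformly in $\phi$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kinetic}]
By the balance laws, \eqref{dE} holds for $\E_\eps[u]$, with averages over $i$ replaced by integrals against $f_\eps$ and with the last sum replaced by
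\[
\int\rho_\eps\,u\cdot\nabla\Phi_\eps\dd x=\eps\int\nabla\Phi_\eps\cdot(\nabla u)\nabla\Phi_\eps\dd x .
\]
This is the computation of \cite[Section 4]{BCY}, with $\nabla q-\mathcal R$ in place of $\nabla p$. The displayed term is at most $2\|\nabla u\|_\infty\E_\eps[u]$. Moreover,
\[
\Big|\int\phi\,(\rho_\eps-1)\dd x\Big|=\eps\Big|\int\nabla\phi\cdot\nabla\Phi_\eps\dd x\Big|\le\|\nabla\phi\|_\infty(2\eps\E_\eps[u])^{1/2}.
\]
These two bounds replace Lemma \ref{lem:comm}, and the rest of the preceding proof is unchanged.
\end{proof}

\section{The Critical Mean-Field Limit}\label{sec:crit}

We assume the hypotheses of Theorem \ref{thm:elastic}, with $N$ large, and work in the variables \eqref{rescale} on $[0,s_*]$. A dot now denotes ${\rm d}/{\rm d}s$. Since $\alpha^2/\eps=h^{-2}$, equation \eqref{NBsplit} becomes
\begin{equation}\label{NBs}
\ddot x_a+\sB(s,x_a)\dot x_a^\perp+S'(\bx)_a+h^{-2}(\nabla L*\rho_N)(x_a)=0,\qquad x_a(0)=a,\quad\dot x_a(0)=\alpha\vin(a).
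\end{equation}
Constants depend only on $B$, $\vin$ and $\alpha_0$. For functions of $(s,x)$, the symbol $O(\cdot)$ refers to every $C^m$ norm in the space variable, uniformly in $s$.

We first construct an approximate solution. Its non-oscillating correction is the Lagrangian counterpart of the corrector of \cite{HKI}. Its oscillating part is modeled on \cite{Gr,Ma}.

\begin{prop}\label{prop:approx}
There are diffeomorphisms $\tY(s,\cdot)$ of $\T^2$, smooth in $s$, with $\tY(0)=\mathrm{id}$ and $|\nabla\tY-I|\le\eta$, that have the following properties. The velocity $u=\partial_s\tY\circ\tY^{-1}$ and the density $\varrho=\tY_\#{\rm d}x$ satisfy
\begin{equation}\label{approx1}
\tY=\sY+O(\alpha h^2),\quad u=\sv+O(\alpha h),\quad u(0)=\alpha\vin+O(\alpha h^2),\quad\varrho=1+O(\alpha h^2).
\end{equation}
The field $Z=\partial_su+u\cdot\nabla u+\sB u^\perp+h^{-2}\nabla L*\varrho$ is $O(\alpha)$. For $y_a=\tY(s,a)$, the residual $R_a=Z(y_a)+S'(\by)_a$ satisfies
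\begin{equation}\label{approx2}
|R_a|\le C\alpha h^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\sD=\partial_s+\sv\cdot\nabla$. Let $\psi$ be the zero-mean solution of
\[
\dv\big(2\sD\nabla\psi+\sB\nabla^\perp\psi\big)=0,\qquad\psi(0)=-\mathsf p(0).
\]
Written as $\sD\Delta\psi+\nabla\sv:\nabla^2\psi+\frac12\nabla\sB\cdot\nabla^\perp\psi=0$, this is a linear transport equation for $\Delta\psi$ with nonlocal terms of order at most zero, and it preserves the mean. So $\psi$ exists on $[0,s_*]$, and by \eqref{ELbounds} all its derivatives in $(s,x)$ are $O(\alpha)$. The field $\zeta=-2\sD\nabla\psi-\sB\nabla^\perp\psi$ is divergence free. Define
\[
\Pi=\nabla\mathsf p+\cos(s/h)\nabla\psi+h\sin(s/h)\zeta,\qquad\tY=\sY+h^2\Pi\circ\sY .
\]
Then $\Pi(0)=0$, and
\begin{align*}
h^2\sD\Pi&=-h\sin(s/h)\nabla\psi+O(\alpha h^2),\\
h^2\sD^2\Pi&=-\cos(s/h)\nabla\psi-h\sin(s/h)(2\sD\nabla\psi+\zeta)+O(\alpha h^2).
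\end{align*}
Since $\sY$ preserves area, $\varrho$ is the image of Lebesgue measure under $\mathrm{id}+h^2\Pi$. Thus
\[
\varrho=1-h^2\dv\Pi+O(\alpha h^4)=1-h^2\Delta\big(\mathsf p+\cos(s/h)\psi\big)+O(\alpha h^4).
\]
This proves \eqref{approx1}. Using $|1-\chi(hk)|\le Ch^2|k|^2$, we also get
\[
h^{-2}\nabla L*\varrho=\nabla\mathsf p+\cos(s/h)\nabla\psi+O(\alpha h^2).
\]
As $(\partial_su+u\cdot\nabla u)\circ\tY=\partial_s^2\tY$, it follows that $Z=O(\alpha)$ and
\begin{align*}
Z\circ\tY={}&\partial_s^2\sY+(\sB\sv^\perp+\nabla\mathsf p)\circ\sY\\
&-h\sin(s/h)\big(2\sD\nabla\psi+\zeta+\sB\nabla^\perp\psi\big)\circ\sY+O(\alpha h^2).
\end{align*}
The bracket in the second line vanishes by the choice of $\zeta$. The first line equals $\dv DW^U_\Lambda(\nabla\sY)$, which is $\dv DW^U_\Lambda(\nabla\tY)+O(\alpha h^2)$. Now \eqref{approx2} follows from Lemma \ref{lem:consist}.
\end{proof}

Set $\bz=\bx-\by$ and $\nu=\rho_N-\varrho$. Let $\Sigma\subset\Lambda$ be the image under $A$ of the six shortest vectors of $\triangle$, and define
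\[
\|\bz\|_0^2=\langle|\bz|^2\rangle,\qquad\|\bz\|_1^2=\sum_{r\in\Sigma}\|D_r\bz\|_0^2 .
\]
Every $r\in\Lambda$ is a sum of at most $C|r|$ elements of $\Sigma$. Hence
\begin{equation}\label{tele}
\|D_r\bz\|_0\le C|r|\,\|\bz\|_1,\qquad\max_a|D_rz_a|\le Ch^{-1}|r|\,\|\bz\|_1 .
\end{equation}
The next three lemmas hold at any time at which
\begin{equation}\label{boot}
|D_rz_a|\le\eta|r|\qquad\text{for all }a\in\mathcal L,\ r\in\Lambda .
\end{equation}
Under \eqref{boot}, the segment from $D_ry_a$ to $D_rx_a$ lies within $2\eta|r|$ of $r$. On that segment, all derivatives of $U$ are smaller than any negative power of $|r|$, up to constants.

\begin{lem}\label{lem:coercive}
If $\eta$ is small enough and \eqref{boot} holds, then, for a universal $c>0$,
\[
S(\bx|\by):=S(\bx)-S(\by)-\langle S'(\by)\cdot\bz\rangle\ge c\|\bz\|_1^2 .
\]
\end{lem}

\begin{proof}
By Taylor's formula,
\[
S(\bx|\by)=\frac12\sum_{r\in\triangle\setminus0}\int_0^1(1-\tau)\big\langle\nabla^2U(D_{Ar}\by+\tau D_{Ar}\bz)[D_{Ar}\bz,D_{Ar}\bz]\big\rangle\dd\tau .
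\]
The Hessian here differs from $\nabla^2U(r)$ by at most $C\eta|r|^{-5}$. By \eqref{tele}, replacing it by $\nabla^2U(r)$ changes the sum by at most $C\eta\|\bz\|_1^2$, with $C$ universal.

Expand $z_a=\sum_k\hat z_ke^{2\pi ik\cdot a}$ in characters of the group $\mathcal L$. The operator $D_{Ar}$ multiplies $\hat z_k$ by $h^{-1}(e^{2\pi i\kappa\cdot r}-1)$, where $\kappa=hA^\top k$. After the replacement, the sum is therefore $\frac1{2h^2}\sum_k\overline{\hat z_k}\cdot\mathcal M(\kappa)\hat z_k$, with $\mathcal M$ as in Proposition \ref{prop:phonon}. That proposition bounds it from below by
\[
\frac1{40h^2}\sum_k\operatorname{dist}(\kappa,\triangle^*)^2|\hat z_k|^2\ge c'\|\bz\|_1^2,
\]
with $c'>0$ universal. It remains to take $\eta$ small.
\end{proof}

Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ for $|k|\le\frac18$ and $\hat\varphi=0$ for $|k|\ge\frac14$. Put $\varphi_h=h^{-2}\varphi(\cdot/h)$.

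\begin{lem}\label{lem:density}
If \eqref{boot} holds, then $\|\varphi_h*\nu\|_{L^2(\T^2)}\le C(\|\bz\|_1+\alpha h^2)$.
\end{lem}

\begin{proof}
\textbf{1.} Let $\rho_\by=\frac1N\sum_a\delta_{y_a}$. We claim that
\begin{equation}\label{flat}
\|\varphi_h*\rho_\by-1\|_\infty\le C\alpha h^2 .
\end{equation}
For $k\in\Z^2$ with $|k|\le\frac1{4h}$, put $f=e^{-2\pi ik\cdot\tY}$. Then $\hat\rho_\by(k)=\langle f\rangle=\sum_{g\in h^{-1}\Lambda^*}\hat f(g)$, and $\hat f(0)=\hat\varrho(k)$. If $g\ne0$, then $|g|\ge1/h\ge4|k|$. Write $\tY=\mathrm{id}+X$, so that $X=O(\alpha)$ and $|\nabla X|\le\eta$. As $k+g\ne0$,
\[
\hat f(g)=-2\pi i\int_0^1\int_{\T^2}k\cdot X(a)\,e^{-2\pi i((k+g)\cdot a+\tau k\cdot X(a))}\dd a\dd\tau .
\]
The phase $(k+g)\cdot a+\tau k\cdot X(a)$ has gradient of length at least $|g|/2$, and its higher derivatives are bounded by $C|g|$. Five integrations by parts give $|\hat f(g)|\le C\alpha|g|^{-4}$. Hence $|\hat\rho_\by(k)-\hat\varrho(k)|\le C\alpha h^4$. There are at most $Ch^{-2}$ such $k$, and $\varrho=1+O(\alpha h^2)$, so \eqref{flat} follows.

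\smallskip\textbf{2.} Given $x\in\R^2$, let $x_a$ be a nearest particle. Choose $r\in\Lambda$ with $|hr-(x-x_a)|\le h$. Then
\[
|x-x_a|\le|x-x_{a+hr}|\le h+2\eta(|x-x_a|+h),
\]
so $|x-x_a|\le2h$. With $\bar x=(x-x_a)/h$, we have
\[
(\varphi_h*\rho_N)(x)=\sum_{r\in\Lambda}\varphi(\bar x-D_rx_a),\qquad
(\varphi_h*\rho_\by)(x-z_a)=\sum_{r\in\Lambda}\varphi(\bar x-D_ry_a).
\]
We subtract these, and use the decay of $\nabla\varphi$, the bound \eqref{flat} and $\varrho=1+O(\alpha h^2)$. This gives
\[
|(\varphi_h*\nu)(x)|\le C\sum_{r\ne0}|r|^{-4}|D_rz_a|+C\alpha h^2 .
\]
Each label $a$ is used on a set of area at most $4\pi h^2$. Minkowski's inequality and \eqref{tele} finish the proof.
\end{proof}

Define the long-range modulated energy by
\[
\mathcal P=\frac1{2h^2}\iint L(x-y)\dd\nu(x)\dd\nu(y)=\frac1{2h^2}\sum_{k\ne0}\frac{\chi(hk)}{4\pi^2|k|^2}|\hat\nu(k)|^2\ge0 .
\]

\begin{lem}\label{lem:lowcomm}
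If \eqref{boot} holds, then
\[
h^{-2}\Big|\int u\cdot(\nabla L*\nu)\dd\nu\Big|\le C\big(\mathcal P+\|\bz\|_1^2+\alpha^2h^4\big).
\]
\end{lem}

\begin{proof}
Let $\mathsf m(k)=\chi(hk)k/(4\pi^2|k|^2)$. Since $\hat\nu(0)=0$, symmetrization under $(k,l)\mapsto(-l,-k)$ gives
\[
\int u\cdot(\nabla L*\nu)\dd\nu=\pi i\sum_{k,l\ne0}\hat u(l-k)\cdot\big(\mathsf m(k)-\mathsf m(l)\big)\hat\nu(k)\overline{\hat\nu(l)} .
\]
By symmetry, we may estimate only the terms with $|k|\le|l|$. They vanish unless $|k|\le\frac1{16h}$. In that case,
\[
4\pi^2|\mathsf m(k)-\mathsf m(l)|\le\Big|\frac k{|k|^2}-\frac l{|l|^2}\Big|+\frac{Ch|k-l|}{|l|}\le\frac{C|k-l|}{|k||l|}.
\]
By Young's inequality, the terms with $|l|\le\frac1{8h}$ contribute at most
\[
C\sum_j|j||\hat u(j)|\sum_{0<|k|\le1/(8h)}\frac{|\hat\nu(k)|^2}{|k|^2}\le Ch^2\big(\mathcal P+\|\varphi_h*\nu\|_2^2\big).
\]
Here we used $\chi(hk)\ge c$ for $|k|\le\frac1{32h}$, and $|k|^{-2}\le Ch^2$ for the other $k$.

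In the remaining terms, $|l-k|\ge\frac1{16h}$. We use $|\hat\nu(l)|\le2$, $|\mathsf m|\le1$ and $u=O(\alpha)$ to bound their sum by
\[
C\sum_{|j|\ge1/(16h)}|\hat u(j)|\sum_{|k|\le1/(16h)}|\hat\nu(k)|\le C\alpha h^5\cdot h^{-1}\|\varphi_h*\nu\|_2 .
\]
We divide by $h^2$ and apply Lemma \ref{lem:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elastic}]
Let $w_a=\dot x_a-u(s,x_a)$, and consider
\[
\mathcal H=\tfrac12\|\bw\|_0^2+S(\bx|\by)+\mathcal P+\tfrac12\|\bz\|_0^2 .
\]
Since $\bz(0)=0$, there is a largest $\bar s\in(0,s_*]$ such that \eqref{boot} holds on $[0,\bar s]$. We argue in three steps.

\smallskip\textbf{1.} \emph{The derivative of $\mathcal H$.} By \eqref{NBs} and the definitions of $Z$ and $R_a$,
\begin{align*}
\dot w_a={}&-\sB w_a^\perp-(\nabla u)w_a-\big(S'(\bx)-S'(\by)\big)_a\\
&-h^{-2}(\nabla L*\nu)(x_a)-\big(Z(x_a)-Z(y_a)\big)-R_a .
\end{align*}
Put $\mathbf u=u(\bx)-u(\by)$. Then $\dot\bz=\bw+\mathbf u$ and $\dot\bx=\bw+\mathbf u+\dot\by$. With $S''$ denoting the Hessian of $S$,
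\[
\frac{\rm d}{{\rm d}s}S(\bx|\by)=\big\langle(S'(\bx)-S'(\by))\cdot\dot\bx\big\rangle-\big\langle S''(\by)\bz\cdot\dot\by\big\rangle .
\]
Next, $\partial_s\nu+\dv(u\nu)+\dv\big(\frac1N\sum_aw_a\delta_{x_a}\big)=0$, so
\[
\dot{\mathcal P}=h^{-2}\big\langle(\nabla L*\nu)(\bx)\cdot\bw\big\rangle+h^{-2}\int u\cdot(\nabla L*\nu)\dd\nu .
\]
When we add up, the Lorentz term vanishes and the two force terms tested against $\bw$ cancel. What remains is $\dot{\mathcal H}=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=-\big\langle\bw\cdot\big((\nabla u)\bw+Z(\bx)-Z(\by)+R\big)\big\rangle+\langle\bz\cdot(\bw+\mathbf u)\rangle,\\
I_2&=\big\langle(S'(\bx)-S'(\by))\cdot\mathbf u\big\rangle,\\
I_3&=\big\langle(S'(\bx)-S'(\by)-S''(\by)\bz)\cdot\dot\by\big\rangle,\\
I_4&=h^{-2}\int u\cdot(\nabla L*\nu)\dd\nu .
\end{align*}

\smallskip\textbf{2.} \emph{Estimates on $[0,\bar s]$.} The fields $u$ and $Z$ are uniformly Lipschitz. So \eqref{approx2} gives
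\[
|I_1|\le C\big(\|\bw\|_0^2+\|\bz\|_0^2+\alpha^2h^4\big).
\]
Write $\mathbf u_a=M_az_a$ with $M_a=\int_0^1\nabla u(y_a+\tau z_a)\dd\tau$. By \eqref{boot}, $|M_a|+|D_rM_a|\le C$ for $r\in\Sigma$. Hence $\|\mathbf u\|_1\le C(\|\bz\|_1+\|\bz\|_0)$. From \eqref{sbp} and \eqref{tele},
\[
|I_2|\le C\sum_{r\ne0}|r|^{-5}\|D_r\bz\|_0\|D_r\mathbf u\|_0\le C\big(\|\bz\|_1^2+\|\bz\|_0^2\big).
\]
Similarly, as $|D_r\dot y_a|\le C|r|$,
\begin{align*}
|I_3|&=\frac12\Big|\sum_{r\ne0}\big\langle\big(\nabla U(D_r\bx)-\nabla U(D_r\by)-\nabla^2U(D_r\by)D_r\bz\big)\cdot D_r\dot\by\big\rangle\Big|\\
&\le C\sum_{r\ne0}|r|^{-5}\|D_r\bz\|_0^2\le C\|\bz\|_1^2 .
\end{align*}
Lemma \ref{lem:lowcomm} bounds $I_4$. Together with Lemma \ref{lem:coercive}, these estimates yield
\[
\dot{\mathcal H}\le C(\mathcal H+\alpha^2h^4)\qquad\text{on }[0,\bar s].
\]

\smallskip\textbf{3.} \emph{Conclusion.} At $s=0$ we have $\bz=0$ and $|w_a|\le C\alpha h^2$. Also $\mathcal P(0)=0$, because $\hat\nu(0,\cdot)$ is supported on $h^{-1}\Lambda^*\setminus0$, where $\chi(h\,\cdot)$ vanishes. Gr\"onwall's lemma gives $\mathcal H\le C\alpha^2h^4$ on $[0,\bar s]$.

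By Lemma \ref{lem:coercive} and \eqref{tele}, it follows that $|D_rz_a|\le C\alpha_0h|r|$. For $N\ge N_0$, this is at most $\frac\eta2|r|$, so $\bar s=s_*$ by continuity. In view of \eqref{approx1},
\[
\langle|x_a-\sY(s,a)|^2\rangle\le C\alpha^2h^4,\qquad\langle|\dot x_a-\sv(s,x_a)|^2\rangle\le C\alpha^2h^2 .
\]
In the original variables, this is \eqref{elasticrate}. The map $\sY(s,\cdot)$ is uniformly Lipschitz and preserves area, and $\|\rho_N(0)-1\|_{\BL}\le Ch$. Hence $\|\rho_N-1\|_{\BL}\le Ch$. By \eqref{ELbounds}, $v^\lambda$ is uniformly bounded in $W^{1,\infty}$, so \eqref{current}, with $v^\lambda$ in place of $v$, gives the bound on $J_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
\textbf{1.} \emph{Sufficiency.} We have $\sum_{a\in\mathcal L}V(x-a)=V_\Lambda(x/h)$, since both sides have zero mean and the same Laplacian. Letting $x\to0$ gives
\[
\sum_{a\in\mathcal L\setminus0}V(a)=-\frac{\log N}{4\pi}+2W_\Lambda(I)-2W_{\Z^2}(I).
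\]
So the data \eqref{data} satisfy $\mathcal V_N\le C/N$ and $\E_{\eps,N}[v](0)\le C/(N\eps)$. If $N\eps\to\infty$, Theorem \ref{thm:euler} applies.

\smallskip\textbf{2.} \emph{Necessity.} Suppose that $\alpha=\sqrt{N\eps}\le\alpha_0$ along a subsequence. Put $\mathsf d(s)=(v^\lambda-v)(\alpha s)$. By \eqref{ELbounds} and the smoothness of $v$, this function is bounded in $C^3([0,s_*]\times\T^2)$, uniformly along the subsequence.

The field $\alpha v(\alpha s)$ solves the first equation of \eqref{ELeuler} with $\mathcal Q$ removed. At $s=0$ we have $\mathcal Q(F)=0$ and $\partial_s\mathcal Q(F)=\alpha\dv(\mathbb A(I)\nabla\vin)$. Therefore
\[
\mathsf d(0)=\partial_s\mathsf d(0)=0,\qquad\partial_s^2\mathsf d(0)=\mathbb P\dv\big(\mathbb A(I)\nabla\vin\big).
\]
We test against $\vin$, and use Lemma \ref{lem:W}(ii) and Theorem \ref{thm:elastic}. For $0\le s\le s_*$, this gives
\[
\int\vin\cdot\dd(J_N-v)(\alpha s)\le-\frac{s^2}{64\pi}\|\nabla\vin\|_2^2+Cs^3+CN^{-1/2}.
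\]
Fix $s>0$ so small that $\alpha_0s\le T$ and the first two terms have a negative sum. Then $\|(J_N-v)(\alpha s)\|_{\BL}$ stays away from zero, so the uniform convergence fails.

\smallskip\textbf{3.} \emph{The limits.} By \eqref{ELbounds}, the family $\alpha^{-1}(\sv,F-I)$ is precompact in every $C^m$. In case (a), each limit point corresponds to a solution of \eqref{ELeuler} with $\alpha=\lambda^{-1/2}$ and $\Lambda=\triangle$, and this solution is unique.

In case (b), $\sB\to0$ and $\mathbb A(F)\to\mu\,\mathrm{Id}$. Each limit point $(\bar v,\bar F)$ then solves $\partial_s\bar v=\mu\mathbb P\dv\bar F$ and $\partial_s\bar F=\nabla\bar v$, with data $(\vin,0)$. Hence $\partial_s^2\bar v=\mu\Delta\bar v$ and $\partial_s\bar v(0)=0$. In both cases, Theorem \ref{thm:elastic} transfers the limit to $J_N$.
\end{proof}

\appendix
\section{Stability of the Triangular Lattice}\label{app}

The following inequality is a quantitative form, for the potential $U$, of the stability found by Tkachenko \cite{T66}.

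\begin{prop}\label{prop:phonon}
For all $k\in\R^2$, in the sense of symmetric matrices,
\[
\mathcal M(k):=\sum_{r\in\triangle\setminus0}(1-\cos2\pi k\cdot r)\nabla^2U(r)\ge\frac1{20}\operatorname{dist}(k,\triangle^*)^2\,I .
\]
\end{prop}

\begin{proof}
By periodicity, we may assume $|k|=\operatorname{dist}(k,\triangle^*)$, so that $|k|\le\ell/\sqrt3$. Fix a unit vector $n$. Write $n\cdot\mathcal M(k)n=M_0+M_1$, according to the decomposition $U=U_0+U_1$ in \eqref{U01}.

\smallskip\textbf{1.} \emph{The term $M_0$.} We have
\[
n\cdot\nabla^2U_0(r)n=\frac{e^{-b|r|^2}}{2\pi|r|^2}\Big(2(1+b|r|^2)(\hat r\cdot n)^2-1\Big).
\]
Split $\triangle\setminus0$ into orbits $\mathcal O=\{\pm r_1,\pm r_2,\pm r_3\}$ of the rotation by $\pi/3$, labeled so that $r_1+r_2+r_3=0$. Put $s_j=\sin^2(\pi k\cdot r_j)$. The numbers $\sqrt{s_j}$ satisfy the triangle inequalities, so Heron's formula gives $\sum s_j^2\le2\sum_{i<j}s_is_j$. If $\theta_j$ is the angle from $n$ to $r_j$, then
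\[
\Big|\sum_js_je^{2i\theta_j}\Big|^2=\sum_js_j^2-\sum_{i<j}s_is_j\le\frac14\Big(\sum_js_j\Big)^2 .
\]
It follows that $\sum s_j\cos^2\theta_j\ge\frac14\sum s_j$. The orbit therefore contributes at least
\[
\frac{e^{-b|r|^2}(b|r|^2-1)}{4\pi|r|^2}\sum_{r\in\mathcal O}(1-\cos2\pi k\cdot r).
\]
Since $b\ell^2=\frac32$, all these quantities are non-negative, and we keep only the orbit with $|r|=\ell$. On it, $|k\cdot r|\le\frac23$, so $1-\cos2\pi k\cdot r\ge\frac{27}8(k\cdot r)^2$. Also, $\sum_{r\in\mathcal O}(k\cdot r)^2=3\ell^2|k|^2$. Hence
\[
M_0\ge\frac{81e^{-3/2}}{64\pi}|k|^2\ge0.08\,|k|^2 .
\]

\smallskip\textbf{2.} \emph{The term $M_1$.} Let $f(g)=(n\cdot g)^2|g|^{-2}e^{-\beta|g|^2}$. By Poisson summation,
\[
M_1=\sum_{g\in\triangle^*}\Big(\big((1-\chi_0)f\big)(g+k)-\big((1-\chi_0)f\big)(g)\Big).
\]
The term $g=0$ is non-negative. For $g\ne0$ we have $|g+k|\ge\ell/2$, so $\chi_0$ vanishes at both $g$ and $g+k$. We pair $g$ with $-g$ and use that $f$ is even. Put $c=(n\cdot g)^2/|g|^2\in[0,1]$ and $z=|k|^2/|g|^2$. By the inequality of arithmetic and geometric means, and $|g+k||g-k|\le|g|^2+|k|^2$,
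\begin{align*}
\frac{f(g+k)+f(g-k)}2&\ge e^{-\beta|g|^2-\beta|k|^2}\frac{|(n\cdot g)^2-(n\cdot k)^2|}{|g+k||g-k|}
\ge e^{-\beta|g|^2}e^{-\beta|k|^2}\frac{(c-z)_+}{1+z}\\
&\ge e^{-\beta|g|^2}\big(c-2z-\beta|k|^2\big).
\end{align*}
Since $f(g)=ce^{-\beta|g|^2}$ and $\beta+2/\ell^2<10$, we obtain $M_1\ge-10|k|^2\sum_{g\ne0}e^{-\beta|g|^2}$.

The $j$-th hexagonal layer of $\triangle^*$ consists of $6j$ points, each with $|g|^2\ge j\ell^2$. Moreover, $\beta\ell^2=8\pi^2/9>8$. So the last sum is at most $6\sum_{j\ge1}je^{-8j}<0.0021$. Altogether, $M_0+M_1\ge(0.08-0.021)|k|^2\ge|k|^2/20$.
\end{proof}

\end{document}
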